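\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Quot}{Quot}

\title{Cohen--Macaulay symplectic quotients in positive characteristic:
  a classification for a vector and a covector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

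\begin{abstract}
  Let $p$ be an odd prime, $V=\FF_p^n$, and $G$ any subgroup of $\SL(V)$.
  We prove that $\FF_p[V\oplus V^*]^G$ is Cohen--Macaulay if and only if a
  Sylow $p$-subgroup of $G$ has the form $1+J$, where, for a suitable pair
  of bases, $J$ consists of all matrices supported on a chordal bipartite
  graph. The same holds for $2$-groups over $\FF_2$, and over $\FF_q$ with
  $q>2$ for subgroups of $\SL_n(\FF_q)$ that contain the root group of each
  of their transvections.

  For all these groups $1+J$ we give generators and relations of the
  invariant ring, which is a complete intersection. We also find generators
  for $G=\SL_n(\FF_q)$, for all $n$ and $q$.
\end{abstract}

\section*{Introduction}

Modular invariant rings often fail to be Cohen--Macaulay. For a non-trivial
$p$-group in characteristic $p$, three copies of a faithful representation
are enough to destroy the property (Campbell et al.~\cite{CGHSW}; see also
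Kemper~\cite{K99}). Representations with two faithful summands are therefore
the borderline case. Among them are the symplectic representations
$V\oplus V^*$, whose invariants are called invariants of a vector and a
covector.

Bonnaf\'e and Kemper~\cite{BK} discovered that $\FF_q[V\oplus V^*]^G$ is a
complete intersection when $G$ is the unitriangular group $U_n$ or the
triangular group $B_n$. Their conjecture on $G=\GL_n(\FF_q)$ was proved by
Chen and Wehlau~\cite{CW}. The group $\SL_2(\FF_q)$ was treated by
Chen~\cite{Chen}, and an elementary abelian group of order $p^2$ in dimension
three by Ren~\cite{Ren}. For $V\oplus V$ and abelian $p$-groups, see
Chuai~\cite{Chuai}. Bonnaf\'e and Kemper regard their examples as ``lucky''
cases. They ask how far their description of the generators extends, and they
observe that it does not extend to the special linear groups.

In this paper we find all lucky $p$-groups over a prime field and compute
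their invariant rings. For odd $p$ we go on to decide the Cohen--Macaulay
property for every subgroup of $\SL_n(\FF_p)$.

Let $V=\FF_q^n$, with $q$ a power of $p$. We call a subspace $J$ of
$\End(V)=V\otimes V^*$ a \emph{pattern space} if
\[
  J=\langle x_i\otimes y_j \mid (i,j)\in\Gamma\rangle
\]
for a set $\Gamma\subseteq\{1,\dots,n\}^2$, a basis $x_1,\dots,x_n$ of $V$,
and a basis $y_1,\dots,y_n$ of $V^*$. The two bases need \emph{not} be dual
to each other. We view $\Gamma$ as the edge set of a bipartite graph whose
vertices are $n$ rows and $n$ columns. It is \emph{chordal bipartite} if it
has no induced cycle of length at least six. A \emph{chordal group} is a
group $1+J$, where $J$ is both a nilpotent subalgebra and a pattern space
with a chordal bipartite graph. For example, $U_n$ is chordal. Finally, a
group $G\le\GL(V)$ is \emph{full} if, along with any transvection $1+t$, it
contains the root group $1+\FF_q t$. If $q=p$, every group is full. Our
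results are the following.

{\em
\begin{enumerate}
\item If $P$ is a chordal group with graph $\Gamma$, then
  $\FF_q[V\oplus V^*]^P$ is a complete intersection. It is generated by $2n$
  orbit products and one explicit invariant for each edge of $\Gamma$,
  subject to one relation for each edge.
\item Let $G\le\SL(V)$ be full. If $q=2$, assume that $G$ is a $2$-group.
  Then $\FF_q[V\oplus V^*]^G$ is Cohen--Macaulay if and only if the Sylow
  $p$-subgroups of $G$ are chordal.
\item For $n\ge2$, the ring $\FF_q[V\oplus V^*]^{\SL(V)}$ is generated by
  $4n-1+(n-1)(q-2)$ explicit invariants.
\end{enumerate}
In particular, for a $p$-subgroup $P$ of $\GL_n(\FF_p)$ the following are
equivalent: $\FF_p[V\oplus V^*]^P$ is Cohen--Macaulay; it is a complete
intersection; $P$ is chordal.}

\medskip
The last statement is a counterpart to Nakajima's classification of the
$p$-groups over $\FF_p$ with polynomial invariants~\cite{Nak}. Notice that
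(b) does not assume $V$ to be irreducible or completely reducible, and its
proof uses no classification of simple groups or of reflection groups. The
Cohen--Macaulay property always passes from a Sylow $p$-subgroup to the whole
group. The converse is false in general, but by (a) and (b) it holds here.
None of the hypotheses of (b) can be dropped (see Remark~\ref{hyp}), and we
do not classify the groups that violate them.

Some of our tools have predecessors. The determinant argument for (a) is
modelled on the Jacobian criterion for covariants of Broer and
Chuai~\cite{BC}. The link between direct summands, the different and the
transfer is due to Broer~\cite{Broer}. Chordal bipartite graphs are known to
govern decompositions of patterned matrices into rank-one summands (Davidson,
Harrison and Mueller~\cite{DHM}). Lemmas~\ref{congruence} and~\ref{columns}
are related to Nakajima's theorem and to the Shank--Wehlau conjecture,
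recently proved by Yang Chen~\cite{YC}, but we use neither result.

The first section collects notation and standard facts. Part (a) is proved in
the second section (Theorem~\ref{ring}). The third section contains the
classification (Theorem~\ref{main}), and the last one deals with the special
linear group (Theorem~\ref{sl}).

\section{Preliminaries}

Let $K=\FF_q$ and $V=K^n$. Following \cite{BK}, we write $K[V]$ for the
symmetric algebra of $V$, and we set $S:=K[V\oplus V^*]$. The group
$\GL(V)\times\GL(V)$ acts on $S=K[V]\otimes K[V^*]$, and subgroups of
$\GL(V)$ act diagonally. The transfer is $\Tr^G=\sum_{\sigma\in G}\sigma$,
and $\Tr_H^G$ is the relative transfer.

In $\End(V)=V\otimes V^*$ we have
\[
  (x\otimes y)(x'\otimes y')=y(x')\,x\otimes y'
  \qquad\text{and}\qquad \tr(x\otimes y)=y(x).
\]
For $y\in V^*$ and $a\in\End(V)$ we write $ya:=y\circ a$, so that
$\sigma\cdot y=y\sigma^{-1}$. Subalgebras of $\End(V)$ need not contain $1$.

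For a subspace $D$ of $V$ or $V^*$, put
\[
  \Phi_D(T):=\prod_{d\in D}(T+d).
\]
This is a combination of the powers $T^{q^i}$, $0\le i\le\dim D$, whose
coefficients are the Dickson invariants of $D$ (see
\cite[Chapter~8]{Benson}). In particular, it is $K$-linear in $T$.

For a full group $G$ we set
\[
  \cT(G):=\{x\otimes y \mid y(x)=0,\ 1+x\otimes y\in G\}.
\]
This set contains $0$ and is stable under conjugation by $G$. If
$M\subseteq\End(V)$ and $0\ne x\in V$, we write
$Y_x(M):=\{y\in V^*\mid x\otimes y\in M\}$. By multiplying transvections, we
see that $Y_x(\cT(G))$ is a subspace. Likewise, the elements of $\cT(G)$ with
a given right factor form a subspace.

\begin{lemma}\label{transv}
  Let $G$ be full.
  \begin{enumerate}
  \item If $t=x\otimes y$ and $t'=x'\otimes y'$ lie in $\cT(G)$ and
    $y'(x)=0$, then $tt'\in\cT(G)$.
  \item If $J$ is a nilpotent subalgebra spanned by elements of $\cT(G)$,
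    then $1+J\subseteq G$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  In (a) we have $t^2=t'^2=t't=0$, so $(1+t)(1+t')(1-t)(1-t')=1+tt'$. In (b),
  any $t,t'\in J\cap\cT(G)$ satisfy $y(x')y'(x)=\tr(tt')=0$, so
  $tt'\in\cT(G)$. Hence every power $J^k$ is spanned by elements of $\cT(G)$.
  This gives $1+J^k\subseteq G\,(1+J^{k+1})$, and (b) follows.
\end{proof}

For subspaces $X\subseteq V$ and $Y\subseteq V^*$, let
\[
  G_{X,Y}:=\{\sigma\in G\mid \sigma-1\in X\otimes Y\}.
\]
This is the pointwise stabilizer of $Y^\perp\oplus X^\perp\subseteq V\oplus
V^*$, and it is full if $G$ is full. We quote two results, due to Campbell,
Hughes and Pollack~\cite{CHP} and to Kemper~\cite{K02}, respectively. The
second holds for the pointwise stabilizer of any subspace.

\begin{lemma}\label{quoted}
  Let $G\le\GL(V)$, and let $P$ be a Sylow $p$-subgroup of $G$.
  \begin{enumerate}
  \item If $S^P$ is Cohen--Macaulay, then so is $S^G$.
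  \item If $S^G$ is Cohen--Macaulay, then so is $S^{G_{X,Y}}$ for all $X$ and
    $Y$.
  \end{enumerate}
\end{lemma}

We also need the Dedekind different (see \cite[Chapter~3]{Benson}). For a
full group $G\le\SL(V)$, set
\[
  \theta_G:=\prod_{Kx}x^{(q-1)\dim Y_x(\cT(G))},
\]
where $Kx$ runs through the lines of $V$. Since $x^{q-1}$ depends only on the
line, $\theta_G$ is $G$-invariant.

\begin{lemma}\label{different}
  The different of $K[V]$ over $K[V]^G$ is generated by $\theta_G$. In
  particular, $\Tr^G(K[V])\subseteq\theta_G K[V]^G$.
\end{lemma}

\begin{proof}
  The exponent of the different at a prime of height one can be computed
  after replacing $G$ by the inertia group. This group is trivial unless the
  prime is generated by some $x\in V$. In that case it is $1+x\otimes Y$ with
  $Y=Y_x(\cT(G))$, because $G\le\SL(V)$. Choose a basis $v_1,\dots,v_n=x$ of
  $V$ such that the first $b$ vectors of the dual basis span $Y$. The
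  invariants of the inertia group are generated by the $v_i^q-x^{q-1}v_i$ for
  $i\le b$ and the $v_i$ for $i>b$. Their Jacobian is $\pm x^{(q-1)b}$.
\end{proof}

\section{The invariant ring of a chordal group}

In this section $P=1+J$ is a chordal group, with bases $x_i$, $y_j$ and graph
$\Gamma$ as in the introduction. We write $a_e$, $e\in\Gamma$, for the
coordinates of $a\in J$.

\paragraph{Some invariants.}
Let $\xi_1,\dots,\xi_n\in V$ be the basis dual to the $y_j$, and
$\eta_1,\dots,\eta_n\in V^*$ the basis dual to the $x_i$. Then
$J\xi_j=\langle x_i\mid(i,j)\in\Gamma\rangle$ and
$\eta_iJ=\langle y_j\mid(i,j)\in\Gamma\rangle$. We form the orbit products
\[
  f_j:=\Phi_{J\xi_j}(\xi_j)\qquad\text{and}\qquad
  f_i^*:=\Phi_{\eta_iJ}(\eta_i).
\]
At a common zero of the $f_j$ over $\overline K$, one factor $\xi_j+w_j$ of
each $f_j$ vanishes. These factors form a basis of $V$, being the images of
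the $\xi_j$ under $1+\sum_j w_j\otimes y_j\in P$. So the $f_j$ are a system
of parameters. The product of their degrees is $|P|$, and hence they generate
$K[V]^P$ (see \cite[Theorem~3.7.5]{DK}). The same applies to the $f_i^*$, and
we obtain the polynomial ring
\[
  A:=S^{P\times P}=K[f_1,\dots,f_n,f_1^*,\dots,f_n^*].
\]

To construct further invariants, we number the rows and columns suitably. By
Lubiw~\cite{Lubiw}, every $0$-$1$ matrix has a doubly lexical ordering: its
rows and its columns can be made non-decreasing, where two vectors are
compared at the last position in which they differ. Moreover, if the graph is
chordal bipartite, the matrix so ordered has no submatrix
$\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$. We may therefore
assume:
\begin{itemize}
\item[(O1)] If $i<k$, $j<l$ and $(i,j),(i,l),(k,j)\in\Gamma$, then
  $(k,l)\in\Gamma$.
\item[(O2)] If the neighbours of row $i$ form a proper subset of those of row
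  $k$, then $i<k$. The same holds for columns.
\end{itemize}
We order the edges componentwise. Given an edge $e=(i,j)$, \emph{delete} from
the graph all rows $k>i$ adjacent to column $j$ and all columns $l>j$
adjacent to row $i$. Let $D_e\subseteq V$ be spanned by the $x_k$ of the
deleted rows, and $D'_e\subseteq V^*$ by the $y_l$ of the deleted columns.
Let $C_e$ be the connected component of $e$ in the remaining graph. For
$a\in J$, let $a|_{C_e}$ be obtained by setting all coordinates outside $C_e$
to zero.

\begin{lemma}\label{edge}
  Let $e=(i,j)\in\Gamma$.
  \begin{enumerate}
  \item Every edge $e'$ of $C_e$ satisfies $e'\le e$.
  \item The subspaces $D_e$ and $D'_e$ are $P$-stable.
  \item There exists $\pi_e\in\End(V)$ such that, for all $a\in J$,
    \[
      a\pi_e\equiv\pi_e a\equiv a|_{C_e}
      \pmod{D_e\otimes V^*+V\otimes D'_e}.
    \]
  \end{enumerate}
\end{lemma}

\begin{proof}
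  (a) Let $C'$ be the component of $e$ in the subgraph on the rows $\le i$
  and the columns $\le j$. We show that every neighbour of $C'$ outside $C'$
  is deleted. By symmetry, it suffices to consider a row $k>i$. Take a
  shortest path
  \[
    k=k_0,\ l_1,\ k_1,\ l_2,\ \dots,\ l_s=j
  \]
  whose vertices other than $k$ lie in $C'$. It has no chords. So by (O1),
  for any four consecutive vertices $v_0,v_1,v_2,v_3$ of the path, $v_2<v_0$
  implies $v_3<v_1$. If $s\ge2$, then $k_1\le i<k_0$, and we obtain
  $j=l_s<\dots<l_1\le j$, which is absurd. So $s=1$, and row $k$ is deleted.

  (b) Let $k$ be a deleted row and $(k',l)$ an edge with
  $(x_{k'}\otimes y_l)x_k\ne0$. Then $y_l(x_k)\ne0$. Since $J$ is closed
  under multiplication, every neighbour of $k$ is a neighbour of $k'$. Since
  $J$ is nilpotent, $l$ is not a neighbour of $k$. So $k'>k$ by (O2), and
  $k'$ is deleted. This shows $JD_e\subseteq D_e$. In the same way,
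  $D'_eJ\subseteq D'_e$.

  (c) Write $D=D_e$ and $D'=D'_e$. An endomorphism $\pi$, taken modulo
  $D\otimes V^*+V\otimes D'$, is the same thing as a bilinear form
  $\beta(\varphi,v)=\varphi(\pi v)$ on $D^\perp\times D'^\perp$. Let $X$ be
  spanned by the $x_k$ for which row $k$ has an undeleted neighbour, and $Y$
  by the $y_l$ for which column $l$ has an undeleted neighbour. By (b),
  \[
    X=JD'^\perp\subseteq D'^\perp\qquad\text{and}\qquad
    Y=D^\perp J\subseteq D^\perp.
  \]
  For $x_k\in X$ and $y_l\in Y$ we prescribe
  \[
    \beta(\varphi,x_k)=
    \begin{cases}\varphi(x_k)&\text{if row $k$ is in $C_e$},\\
      0&\text{otherwise},\end{cases}
    \quad
    \beta(y_l,v)=
    \begin{cases}y_l(v)&\text{if column $l$ is in $C_e$},\\
      0&\text{otherwise}.\end{cases}
  \]
  These prescriptions agree on $Y\times X$. Indeed, suppose $y_l(x_k)\ne0$.
  By the above inclusions, neither $k$ nor $l$ is deleted. Choose edges
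  $(k',l)$ and $(k,l')$ with $k'$ and $l'$ undeleted. Their product in $J$
  shows that $(k',l')\in\Gamma$, so row $k$ and column $l$ lie in the same
  component of the remaining graph.

  Extend $\beta$ to $D^\perp\times D'^\perp$, and let $\pi_e$ represent it.
  For $a=x_k\otimes y_l$ with $(k,l)\in\Gamma$, both $\varphi(a\pi_ev)$ and
  $\varphi(\pi_eav)$ equal $\varphi(x_k)y_l(v)$ if $(k,l)$ is an edge of
  $C_e$, and they vanish otherwise.
\end{proof}

Consider the $K$-linear map
\[
  \mu_e\colon V\otimes V^*\to S,\qquad
  x\otimes y\mapsto\Phi_{D_e}(x)\,\Phi_{D'_e}(y),
\]
and set
\[
  m_e:=\mu_e(\pi_e).
\]
For $e'=(k,l)\in\Gamma$, put $\gamma_{e,e'}:=\mu_e(x_k\otimes y_l)$ if $e'$
is an edge of $C_e$, and $\gamma_{e,e'}:=0$ otherwise. By
Lemma~\ref{edge}(a), the matrix $(\gamma_{e,e'})$ is triangular. Its diagonal
entries are non-zero.

The map $\mu_e$ vanishes on $D_e\otimes V^*+V\otimes D'_e$. By
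Lemma~\ref{edge}(b), it satisfies
$(\sigma,\tau)\mu_e(\pi)=\mu_e(\sigma\pi\tau^{-1})$ for $\sigma,\tau\in P$.
So for $\sigma=1+a\in P$, Lemma~\ref{edge}(c) yields
\begin{equation}\label{affine}
  (\sigma,1)\,m_e=m_e+\sum_{e'\le e}\gamma_{e,e'}\,a_{e'}
  =(1,\sigma^{-1})\,m_e .
\end{equation}
In particular, $m_e\in S^P$.

\paragraph{A determinant.}
To $r\in S^P$ we attach the function
\[
  \hat r\colon P\to S,\qquad \sigma\mapsto(\sigma,1)\,r=(1,\sigma^{-1})\,r.
\]
The map $r\mapsto\hat r$ is a homomorphism of $A$-algebras. Put
\[
  \Delta:=\prod_{e\in\Gamma}\gamma_{e,e}^{\,|P|(q-1)/2}.
\]

\begin{lemma}\label{det}
  For any $|P|$ elements $r_\nu\in S^P$, the determinant
  $\det(\hat r_\nu(\sigma))_{\sigma,\nu}$ is divisible by $\Delta$. If the
  $r_\nu$ are the monomials $m^k:=\prod_e m_e^{k_e}$ with $0\le k_e<q$, it
  equals $\Delta$ up to a factor in $K^\times$.
\end{lemma}

\begin{proof}
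  For a fixed column $j$, the product of the $\Phi_{D_e}(x_i)$ over all edges
  $e=(i,j)$ has one factor from each line of $J\xi_j$. So a non-zero $x\in V$
  divides $\prod_e\gamma_{e,e}$ exactly $b$ times, where
  \[
    b=|\{j\mid x\in J\xi_j\}|=\dim Y_x(J).
  \]
  Let $z_1,\dots,z_b$ be a basis of $Y_x(J)$. The elements
  $\tau_c=1+x\otimes\sum_i c_iz_i$ with $c\in K^b$ form a subgroup $H$ of
  $P$. For $s\in S$, the element $(\tau_c,1)s$ is a polynomial in
  $c_1x,\dots,c_bx$ with coefficients in $S$. Using $c_i^q=c_i$, we get
  \[
    \hat r(\tau_c\sigma)=\sum_{\alpha\in\{0,\dots,q-1\}^b}
    c^\alpha x^{|\alpha|}s_\alpha
  \]
  with $s_\alpha\in S$ independent of $c$. The matrix $(c^\alpha)$ is
  invertible over $K$. So after row operations over $K$, the rows belonging
  to a coset $H\sigma$ are divisible by the various $x^{|\alpha|}$. The
  average of $|\alpha|$ is $b(q-1)/2$, and hence $x^{|P|b(q-1)/2}$ divides the
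  determinant. The factors of $\Delta$ lying in $V^*$ are treated in the same
  way, using the second expression for $\hat r$. This proves the first claim.

  For the second, refine the order on $\Gamma$ to a total order, and order
  the monomials in the coordinates $a_e$ lexicographically, with larger edges
  more significant. By \eqref{affine}, the function $\widehat{m^k}$ equals
  $\prod_e(\gamma_{e,e}a_e)^{k_e}$ plus smaller monomials. This remains so
  after reducing by $a_e^q=a_e$. The reduced monomials form a basis of the
  $K$-valued functions on $J$, and the average of $k_e$ is $(q-1)/2$. The
  claim follows.
\end{proof}

\paragraph{Generators and relations.}
Define a triangular matrix $(b_{e,e'})$ and elements $b_e$, for the moment
over $\Quot(S)$, by
\[
  (b_{e,e'}):=(\gamma_{e,e'}^{\,q})\cdot(\gamma_{e,e'})^{-1}
  \qquad\text{and}\qquad
  b_e:=m_e^q-\sum_{e'\le e}b_{e,e'}\,m_{e'}.
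\]

\begin{theorem}\label{ring}
  Let $P$ be a chordal group. Then $S^P$ is a free $A$-module, and the
  monomials $\prod_e m_e^{k_e}$ with $0\le k_e<q$ form a basis. The elements
  $b_{e,e'}$ and $b_e$ lie in $A$, and $Z_e\mapsto m_e$ induces an
  isomorphism
  \[
    A[Z_e\mid e\in\Gamma]\Big/
    \Bigl(Z_e^q-\sum_{e'\le e}b_{e,e'}Z_{e'}-b_e\ \Big|\ e\in\Gamma\Bigr)
    \ \cong\ S^P .
  \]
  In particular, $S^P$ is a complete intersection.
\end{theorem}

The generators need not be minimal. We illustrate them before giving the
proof.

\begin{ex}\label{examples}
  Let the $y_i$ be dual to the $x_i$. For $j\ge0$ we have the
  $\GL(V)$-invariants $u_j:=\sum_k x_k^{q^j}y_k$ and
  $u_{-j}:=\sum_k x_ky_k^{q^j}$ of \cite{BK}.
  \begin{enumerate}
  \item For $P=U_n$, the edges are the pairs $(i,j)$ with $i<j$, and (O1) and
    (O2) hold if the rows are read in reverse order. For $e=(i,j)$ we get
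    $D_e=\langle x_1,\dots,x_{i-1}\rangle$ and
    $D'_e=\langle y_{j+1},\dots,y_n\rangle$. All remaining edges lie in
    $C_e$, so we may take $\pi_e=1$. Then
    $m_e=\sum_k\Phi_{D_e}(x_k)\Phi_{D'_e}(y_k)$ is an $A$-linear combination
    of powers of $u_{2-n},\dots,u_{n-2}$. We recover the result of \cite{BK}
    that, for $n\ge2$,
    \begin{equation}\label{Un}
      S^{U_n}=A[u_{2-n},\dots,u_{n-2}].
    \end{equation}
  \item Let $n=5$, and let $\Gamma$ be the path with edges $(1,3)$, $(1,4)$,
    $(2,4)$, $(2,5)$. Put the isolated vertices first, then the rows in the
    order $1,2$ and the columns in the order $3,5,4$. For $e=(1,3)$ we delete
    column $4$, which disconnects the path. We obtain
    \[
      m_e=x_1\,(y_1^q-y_4^{q-1}y_1)+x_3\,(y_3^q-y_4^{q-1}y_3).
    \]
    This is only a part of the sum defining $u_{-1}-y_4^{q-1}u_0$.
  \end{enumerate}
\end{ex}

\begin{proof}[Proof of Theorem~\ref{ring}]
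  By Lemma~\ref{det}, the $|P|$ functions $\widehat{m^k}$ are linearly
  independent over $\Quot(S)$. So the $m^k$ form a basis of $\Quot(S^P)$ over
  $\Quot(A)$, an extension of degree $|P|$. Write $r\in S^P$ as
  $\sum_k r_km^k$ with $r_k\in\Quot(A)$. Then
  $\hat r=\sum_k r_k\widehat{m^k}$. Cramer's rule and Lemma~\ref{det} give
  $r_k\in S\cap\Quot(A)=A$. This proves the first assertion.

  By \eqref{affine} and the definition of the $b_{e,e'}$, the function
  $\hat m_e^q-\sum_{e'}b_{e,e'}\hat m_{e'}$ is constant, with value $b_e$. By
  linear independence, the $b_{e,e'}$ and $b_e$ are therefore the
  coefficients of $m_e^q$ in our basis, so they lie in $A$. The quotient ring
  in the theorem is spanned over $A$ by the monomials $Z^k$ with
  $0\le k_e<q$, and these map to a basis of $S^P$. So the map is an
  isomorphism. There are $2n+|\Gamma|$ generators and $|\Gamma|$ relations,
  and the dimension is $2n$.
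\end{proof}

\paragraph{Bigrading.}
Give $V$ the bidegree $(1,0)$ and $V^*$ the bidegree $(0,1)$. Then $m_e$ has
bidegree $(\alpha_e,\beta_e):=(|D_e|,|D'_e|)$, and the bigraded Hilbert series
is
\[
  H(S^P,s,t)=\prod_{i=1}^n\frac1{(1-s^{|J\xi_i|})(1-t^{|\eta_iJ|})}\cdot
  \prod_{e\in\Gamma}
  \frac{1-s^{q\alpha_e}t^{q\beta_e}}{1-s^{\alpha_e}t^{\beta_e}} .
\]

\section{The Cohen--Macaulay property}

We now turn to the converse. Call a group $G\le\SL(V)$ \emph{good} if it is
full and $S^G$ is Cohen--Macaulay. This notion is symmetric in $V$ and $V^*$.
By Lemma~\ref{quoted}(b), it passes to all subgroups $G_{X,Y}$.

\paragraph{The transfer.}
The presence of the second summand $V^*$ forces the transfer on $K[V]$ to be
as large as Lemma~\ref{different} allows.

\begin{prop}\label{transfer}
  Let $G$ be good, and let $N$ be the subgroup generated by its
  transvections. Then $p$ does not divide $[G:N]$, and
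  $\theta_N\in\Tr^N(K[V])$.
\end{prop}

\begin{proof}
  By Dickson's theorem, $B:=K[V]^{\SL(V)}$ is a polynomial ring on
  homogeneous generators $d_1,\dots,d_n$. Choose a homogeneous $h\in K[V^*]$
  of positive degree with $g:=\Tr^G(h)\ne0$. Then $d_1,\dots,d_n,g$ is part
  of a system of parameters of $S^G$, so it is a regular sequence.

  Suppose that $f\in K[V]^G$ can be written as $f=\sum_i d_is_i$ with
  $s_i\in K[V]$. Then
  \[
    gf=\sum_i d_i\Tr^G(hs_i)\in(d_1,\dots,d_n)S^G,
  \]
  so $f\in(d_1,\dots,d_n)S^G$. Taking the part of degree zero in $V^*$, we
  get $f\in(d_1,\dots,d_n)K[V]^G$. Consequently, a minimal homogeneous
  generating set of the $B$-module $K[V]^G$ extends to a basis of the free
  $B$-module $K[V]$. So every $B$-linear form on $K[V]^G$ extends to $K[V]$.

  Write $\theta:=\theta_{\SL(V)}$. By Lemma~\ref{different} and the
  transitivity of the different,
  $f\mapsto\Tr_G^{\SL(V)}(\theta_Gf/\theta)$ maps $K[V]^G$ to $B$. By the
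  same lemma, an extension of this form to $K[V]$ can be written as
  $f\mapsto\Tr^{\SL(V)}(sf/\theta)$ with $s\in K[V]$. Hence
  \[
    \Tr_G^{\SL(V)}\bigl((\Tr^G(s)-\theta_G)f/\theta\bigr)=0
    \qquad\text{for all } f\in K[V]^G.
  \]
  The trace form of a separable extension is non-degenerate, so
  $\Tr^G(s)=\theta_G$.

  We may take $s$ to be homogeneous. The group $N$ is full, and
  $\theta_N=\theta_G$. By Lemma~\ref{different} and a comparison of degrees,
  $\Tr^N(s)=c\,\theta_G$ with $c\in K$. Applying $\Tr_N^G$ yields
  $[G:N]\,c=1$, which proves both assertions.
\end{proof}

\paragraph{Unipotent groups.}
For a subspace $J\subseteq\End(V)$ spanned by elements of rank one, let
$Y(J)$ be the sum of all the $Y_x(J)$. We will use the congruence
\begin{equation}\label{cong}
  \sum_{Kx}\dim Y_x(J)\equiv\dim Y(J)\pmod q,
\end{equation}
in which $Kx$ runs through the lines of $V$.

\begin{lemma}\label{congruence}
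  Let $J$ be a nilpotent subalgebra spanned by elements of rank one, and let
  $P=1+J$. If $\theta_P\in\Tr^P(K[V])$, then $J$ satisfies \eqref{cong}.
\end{lemma}

\begin{proof}
  We compute the least degree of a non-zero transfer. Let $L=\Quot(K[V])$.
  For $v\in V$ and $w\in\{1,q,q^2,\dots\}$, consider the $K$-linear function
  \[
    \ell_{v,w}\colon J\to L,\qquad a\mapsto(av)^w,
  \]
  and call $w$ its weight. Choose functions $\ell_i=\ell_{v_i,w_i}$,
  $1\le i\le r$, such that for every $w$ those with $w_i\le w$ form a basis
  of the $L$-span of all the functions of weight at most $w$. Then
  $r\le\dim J$, and $\ell_i^q$ is an $L$-linear combination of the $\ell_k$
  with $w_k\le qw_i$.

  Let $s\in K[V]$ be homogeneous of degree $d$. The function
  $a\mapsto(1+a)\cdot s$ is a polynomial of degree at most $d$ in functions
  of weight one. So it is an $L$-linear combination of monomials
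  $\prod_i\ell_i^{k_i}$ with $k_i<q$ and $\sum_i k_iw_i\le d$. A polynomial
  function on $J$ of degree less than $(q-1)\dim J$ has sum zero. Therefore
  only the monomial $\prod_i\ell_i^{q-1}$ can contribute to $\Tr^P(s)$. It
  follows that $\Tr^P(s)=0$ for $d<(q-1)\sum_iw_i$. Since the transfer is not
  the zero map, it also follows that
  $c:=\sum_{a\in J}\prod_i\ell_i(a)^{q-1}\ne0$. Now
  \[
    \Tr^P\Bigl(\prod_i v_i^{(q-1)w_i}\Bigr)
    =\sum_{a\in J}\prod_i\bigl(v_i^{w_i}+\ell_i(a)\bigr)^{q-1}=c,
  \]
  so the least degree of a non-zero transfer is $(q-1)\sum_iw_i$.

  By the hypothesis and Lemma~\ref{different}, this degree is also
  $\deg\theta_P$. Thus $\sum_{Kx}\dim Y_x(J)=\sum_iw_i$. Modulo $q$, the
  right-hand side is the number of $w_i$ equal to $1$. This is the rank of
  the $L$-linear map on $L\otimes V$ that sends $v$ to $\ell_{v,1}$.
  Evaluating on the rank-one elements of $J$ shows that its kernel is
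  $L\otimes Y(J)^\perp$. So the rank is $\dim Y(J)$.
\end{proof}

The next lemma turns these congruences into a basis.

\begin{lemma}\label{columns}
  Let $J\subseteq\End(V)$ be a subspace. Assume that for all subspaces
  $X\subseteq V$ and $Y\subseteq V^*$, the space $J\cap(X\otimes Y)$ is
  spanned by elements of rank one and satisfies \eqref{cong}. Then
  $J=\bigoplus_jX_j\otimes y_j$ for a basis $(y_j)$ of $Y(J)$ and subspaces
  $X_j\subseteq V$.
\end{lemma}

\begin{proof}
  We use induction on $\dim J$, and may assume $J\ne0$. Write $Y=Y(J)$ and
  $Y_x=Y_x(J)$. If $Y_x=Y$ for some $x$, choose a complement $X'$ of $Kx$.
  Then $J=(x\otimes Y)\oplus(J\cap(X'\otimes V^*))$. Induction provides a
  basis for the second summand, and it suffices to extend it to a basis of
  $Y$. So we may assume that $Y_x\ne Y$ for all $x$. In particular,
  $s:=\dim Y\ge2$.

  For a non-zero subspace $C\subseteq V$, put
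  \[
    Y_C:=\{y\in V^*\mid C\otimes y\subseteq J\}
    \qquad\text{and}\qquad Y_C^+:=\sum_{C'\supsetneq C}Y_{C'}.
  \]
  Choose $\cB_C\subseteq Y_C$ lifting a basis of $Y_C/Y_C^+$. For
  $y\in\cB_C$ we have $C=\{x\mid x\otimes y\in J\}$, so the sets $\cB_C$ are
  disjoint. Let $\cB$ be their union. By descending induction, $Y_C$ is
  spanned by the $\cB_{C'}$ with $C'\supseteq C$. Hence $\cB$ spans $Y$, and
  $J=\sum_C\sum_{y\in\cB_C}C\otimes y$. It remains to show that $|\cB|=s$.

  We claim that \emph{a subset $\cB'\subseteq\cB$ that does not span $Y$ is
  linearly independent.} Let $Y'$ be its span. By induction,
  $J\cap(V\otimes Y')=\bigoplus_jX_j\otimes y_j$ for a basis $(y_j)$ of $Y'$.
  Then $Y_C\cap Y'$ is spanned by the $y_j$ with $X_j\supseteq C$. A
  non-trivial relation among the elements of $\cB'$ can be written as
  $\sum_Cz_C=0$, with $z_C\in\langle\cB_C\cap\cB'\rangle$ not all zero. Take
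  $C$ minimal with $z_C\ne0$. The $y_j$ with $X_j=C$ occur in no other
  $z_{C'}$, so they do not occur in $z_C$ either. Thus $z_C\in Y_C^+$,
  contrary to the choice of $\cB_C$. This proves the claim.

  We apply the claim twice. First, since $Y_x\ne Y$, the union of the $\cB_C$
  with $x\in C$ is a basis of $Y_x$. Therefore
  \[
    \sum_{Kx}\dim Y_x=\sum_C|\cB_C|\,\frac{q^{\dim C}-1}{q-1}
    \equiv|\cB|\pmod q,
  \]
  and \eqref{cong} gives $|\cB|\equiv s\pmod q$. Second, any $s$ elements of
  $\cB$ are linearly independent. So modulo $s-2$ elements of $\cB$, the
  others define distinct points of a projective line over $K$. Hence
  $s\le|\cB|\le(s-2)+(q+1)<s+q$. We conclude that $|\cB|=s$.
\end{proof}

\begin{prop}\label{unipotent}
  Let $G$ be good, and let $J$ be a nilpotent subalgebra with
  $\cT(G)\subseteq J$ and $1+J\subseteq G$. Then $J$ is a pattern space, and
  its graph is chordal bipartite for every pair of bases that exhibits it as
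  one.
\end{prop}

\begin{proof}
  With $N$ as in Proposition~\ref{transfer}, we have $N\le1+J\le G$. Since
  $[G:N]$ is prime to $p$, we get $N=1+J$. So $J$ is generated as an algebra
  by $\cT(G)$, and hence spanned by elements of rank one. By
  Proposition~\ref{transfer} and Lemma~\ref{congruence}, it satisfies
  \eqref{cong}. The same reasoning applies to $G_{X,Y}$ and
  $J\cap(X\otimes Y)$, for all $X$ and $Y$.

  So Lemma~\ref{columns} applies, and it also applies with $V$ and $V^*$
  exchanged. After extending the resulting bases to bases of $V^*$ and $V$,
  we have
  \begin{equation}\label{twosided}
    J=\bigoplus_jX_j\otimes y_j=\bigoplus_i x_i\otimes Y_i.
  \end{equation}
  Thus $J$ is stable under the coordinate projections in both tensor factors,
  which means that it is a pattern space.

  Suppose that a graph of $J$ has an induced cycle of length $2k\ge6$. Number
  its vertices modulo $k$ so that column $i$ is adjacent to rows $i$ and
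  $i+1$. Let $X\subseteq\langle x_1,\dots,x_k\rangle$ and
  $Y\subseteq\langle y_1,\dots,y_k\rangle$ consist of the vectors with
  coordinate sum zero. Then
  \[
    0\ne\sum_i(x_i-x_{i+1})\otimes y_i=\sum_ix_i\otimes(y_i-y_{i-1})
    \in J\cap(X\otimes Y).
  \]
  So $J\cap(X\otimes Y)$ contains an element of rank one. Each of its two
  factors has at least two non-zero coordinates. This produces a $4$-cycle on
  the vertices of our induced cycle, a contradiction.
\end{proof}

\paragraph{Groups generated by transvections.}
For the next two lemmas, let $G$ be good, and assume that $q>2$ or that $G$
is a $2$-group. Write $\cT=\cT(G)$, and let $\Lambda$ be the subalgebra
generated by $\cT$.

By an \emph{$\SL_2$-pair} we mean a pair of two-dimensional subspaces
$X\subseteq V$, $Y\subseteq V^*$ such that $V=X\oplus Y^\perp$ and $G$
contains $\SL(X)$, acting trivially on $Y^\perp$. Two opposite root groups
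generate $\SL_2(K)$. So if $x\otimes y$ and $x'\otimes y'$ lie in $\cT$ and
$y(x')y'(x)\ne0$, then $(\langle x,x'\rangle,\langle y,y'\rangle)$ is an
$\SL_2$-pair. A $2$-group has no $\SL_2$-pairs.

\begin{lemma}\label{pair}
  Let $(X,Y)$ be an $\SL_2$-pair, and let $x\otimes y\in\cT$ with
  $y|_X\ne0$. Write $x=x_0+x_1$ with $x_0\in X$ and $x_1\in Y^\perp$. Then
  $x_1\otimes Y\subseteq\cT$.
\end{lemma}

\begin{proof}
  We may assume $x_1\ne0$. It suffices to find $0\ne y'\in Y$ with
  $x\otimes y'\in\cT$. Indeed, we then have $y'(x_0)=0$, so
  $x_0\otimes y'\in\cT$ and $x_1\otimes y'\in\cT$, and conjugation by
  $\SL(X)$ gives the assertion.

  Write $y=y_0+y_1$ with $0\ne y_0\in Y$ and $y_1\in X^\perp$. If $y_1=0$,
  take $y'=y$. If $x_0=0$ or $y_0(x_0)\ne0$, then some $\sigma\in\SL(X)$
  fixes $x_0$ and moves $y_0$, and we take $y'=\sigma\cdot y-y$.

  In the remaining case, $X'=\langle x_0,x_1\rangle$ and
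  $Y'=\langle y_0,y_1\rangle$ are two-dimensional and annihilate each other.
  So $(X'\otimes Y')^2=0$, and $G_{X',Y'}$ is a good $p$-group. By
  Proposition~\ref{transfer}, it equals $1+J'$, where $J'$ is the span of
  $\cT(G_{X',Y'})$. By Proposition~\ref{unipotent}, $J'$ is a pattern space.
  It contains $x_0\otimes y_0$. Conjugating $x\otimes y$ by elements of
  $\SL(X)$ that scale $x_0$, we see that it also contains
  \[
    (\lambda x_0+x_1)\otimes(\lambda y_0+y_1)\qquad(\lambda\in K^\times).
  \]
  Since $q>2$, we have three elements of rank one whose left factors are
  pairwise non-proportional, and likewise their right factors. But a
  $2\times2$ matrix of rank one with a zero in a prescribed place has a
  prescribed left factor or a prescribed right factor, up to scalars. So
  $J'=X'\otimes Y'$, and we take $y'=y_0$.
\end{proof}

Let $\cS$ consist of $\cT$ and of all rank-one elements of the spaces
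$X\otimes Y$, where $(X,Y)$ is an $\SL_2$-pair. Then $\cS\subseteq\Lambda$,
and the elements of $\cS$ with trace zero lie in $\cT$.

\begin{lemma}\label{closed}
  The set $\cS$ is stable under left and right multiplication by $K+\Lambda$.
  In particular, it spans $\Lambda$.
\end{lemma}

\begin{proof}
  By symmetry, we need only treat left multiplication. Given
  $0\ne x\otimes y\in\cS$, we will find a subspace $M\subseteq V$ with
  \[
    x\in M,\qquad \cT M\subseteq M,\qquad M\otimes y\subseteq\cS.
  \]

  Suppose first that $y$ belongs to no $\SL_2$-pair. Take
  $M=\{v\mid v\otimes y\in\cT\}$. Let $v\in M$ and $x'\otimes y'\in\cT$ with
  $y'(v)\ne0$. Then $y(x')=0$, since otherwise $y$ would belong to an
  $\SL_2$-pair. So $x'\in M$ by Lemma~\ref{transv}(a), as required.

  Otherwise, choose an $\SL_2$-pair $(X,Y)$ with $y\in Y$, and with $x\in X$
  if $x\otimes y\notin\cT$. Take
  \[
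    M=X\oplus Z,\qquad\text{where}\qquad
    Z=\{z\in Y^\perp\mid z\otimes Y\subseteq\cT\}.
  \]
  Then $x\in M$, by this choice or by Lemma~\ref{pair}.

  To prove $\cT M\subseteq M$, let $x'\otimes y'\in\cT$ with $y'|_M\ne0$. We
  must show $x'\in M$. If $y'|_X\ne0$, this is Lemma~\ref{pair}. If not,
  choose $z\in Z$ with $y'(z)\ne0$, and $0\ne y''\in Y$ with $y''(x')=0$.
  Conjugation by $1+z\otimes y''\in G$ gives
  $x'\otimes(y'-y'(z)y'')\in\cT$, and Lemma~\ref{pair} applies to this
  element.

  Finally, let $v=v_0+z\in X\oplus Z$. If $v_0=0$, then $v\otimes y\in\cT$.
  Otherwise choose $y''\in Y$ with $y''(v_0)=1$. The element
  $\sigma=1+z\otimes y''\in G$ fixes $Y$ pointwise and sends $v_0$ to $v$. So
  $v\otimes y$ comes from the $\SL_2$-pair $(\sigma X,Y)$, and lies in $\cS$.
\end{proof}

\paragraph{Main result.}
We can now complete the classification.

\begin{theorem}\label{main}
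  Let $G\le\SL(V)$ be full. If $q=2$, assume that $G$ is a $2$-group. Then
  $\FF_q[V\oplus V^*]^G$ is Cohen--Macaulay if and only if the Sylow
  $p$-subgroups of $G$ are chordal.
\end{theorem}

\begin{proof}
  The condition is sufficient by Theorem~\ref{ring} and
  Lemma~\ref{quoted}(a). Conversely, assume that $G$ is good. We construct a
  Sylow subgroup $1+J$, show that $J$ is a pattern space, and then examine
  its graph.

  \medskip
  $\bullet$ Choose a maximal family of pairwise orthogonal rank-one
  idempotents $\varepsilon_i=x_i\otimes y_i$, $1\le i\le r$, in $\Lambda$.
  Put $\varepsilon_0=1-\sum_{i=1}^r\varepsilon_i$ and
  $\Lambda_{ij}=\varepsilon_i\Lambda\varepsilon_j$ for $0\le i,j\le r$. By
  Lemma~\ref{closed}, each $\Lambda_{ij}$ is spanned by elements of $\cS$. A
  rank-one element with non-zero trace is a multiple of an idempotent, so by
  maximality the trace vanishes on $\Lambda_{00}$. For $i,j\ge1$, the space
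  $\Lambda_{ij}$ is $0$ or $Kx_i\otimes y_j$. Write $i\sim j$ if $i,j\ge1$
  and both $\Lambda_{ij}$ and $\Lambda_{ji}$ are non-zero. This is an
  equivalence relation on $\{1,\dots,r\}$.

  The ideal $I=\{a\in\Lambda\mid\tr(a\Lambda)=0\}$ is the sum of all
  $\Lambda_{ij}$ other than those with $i\sim j$. It is spanned by elements
  of $\cS$ with trace zero. These are nilpotent, so $I$ is nilpotent by
  Wedderburn's theorem. The quotient $\Lambda/I$ is a product of matrix
  algebras over $K$, one for each equivalence class. Therefore
  \[
    J:=I+\sum_{i\sim j,\ i<j}\Lambda_{ij}
  \]
  is a nilpotent subalgebra, and $1+J$ is a Sylow $p$-subgroup of the group
  of invertible elements of $1+\Lambda$. The latter group contains the group
  $N$ of Proposition~\ref{transfer}, whose index in $G$ is prime to $p$. On
  the other hand, $J$ is spanned by elements of $\cT$, so $1+J\subseteq G$ by
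  Lemma~\ref{transv}(b). Hence $1+J$ is a Sylow $p$-subgroup of $G$.

  \medskip
  $\bullet$ Whenever $\Lambda\cap(X\otimes Y)$ is contained in $J$,
  Proposition~\ref{unipotent} applies to this subalgebra and the group
  $G_{X,Y}$. In particular,
  $\Lambda\varepsilon_0=\Lambda\cap(V\otimes V^*\varepsilon_0)$ is a pattern
  space. So $\Lambda\varepsilon_0=\bigoplus_{j>r}X_j\otimes y_j$ for a basis
  $y_{r+1},\dots,y_n$ of $V^*\varepsilon_0$. Since
  \[
    J=\Lambda\varepsilon_0\oplus J\varepsilon_1\oplus\dots\oplus
    J\varepsilon_r
  \]
  and $J\varepsilon_j\subseteq V\otimes y_j$, we obtain the first
  decomposition in \eqref{twosided}. The second is obtained in the same way
  from $\varepsilon_0\Lambda$ and a basis $x_{r+1},\dots,x_n$ of
  $\varepsilon_0V$. So $J$ is a pattern space, with graph $\Gamma$, say. In
  the same bases $\Lambda$ is a pattern space, whose additional edges are the
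  $(i,j)$ with $i\sim j$ and $i\ge j$.

  \medskip
  $\bullet$ Suppose that $\Gamma$ has an induced cycle of length at least
  six. Assume that an additional edge $(i,j)$ joins two of its vertices. Then
  $x_j\otimes y_i$ lies in $J$ or equals $\varepsilon_i$. So for all
  $(k,j),(i,l)\in\Gamma$ we have
  \[
    x_k\otimes y_l=(x_k\otimes y_j)(x_j\otimes y_i)(x_i\otimes y_l)\in J.
  \]
  The two neighbours of column $j$ and the two neighbours of row $i$ on the
  cycle therefore form a $4$-cycle in $\Gamma$, which is impossible. So no
  additional edge joins two vertices of the cycle. If $X$ and $Y$ are spanned
  by the basis vectors belonging to these vertices, it follows that
  $\Lambda\cap(X\otimes Y)$ is contained in $J$ and has the cycle as its
  graph. This contradicts Proposition~\ref{unipotent}. Thus $1+J$ is chordal.
\end{proof}

\begin{rem}\label{hyp}
  The symmetric group acts on two copies of its permutation module as a group
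  generated by double transpositions. By Blum-Smith and Marques~\cite{BM},
  this invariant ring is Cohen--Macaulay over every field. But for
  $S_p\le\GL_p(\FF_p)$ with $p$ odd, and for $S_4\le\SL_4(\FF_2)$, the Sylow
  $p$-subgroups are not generated by transvections, so they are not chordal.
  Hence both the condition $G\le\SL(V)$ and the restriction for $q=2$ are
  needed. The group $U_2(\FF_p)\le\SL_2(\FF_q)$ with $q>p$ shows that
  fullness is needed as well.
\end{rem}

\section{The invariant ring of $\SL_n(\FF_q)$}

For a group $G$ with a chordal Sylow subgroup $P$, we have
$S^G=\Tr_P^G(S^P)$, and $S^P$ is known. For the special linear group we can
extract a short list of generators.

Let $n\ge2$, and use the notation of Example~\ref{examples}(a). So the $y_i$
are dual to the $x_i$, and $f_i$ and $f_i^*$ are the $U_n$-orbit products of
$x_i$ and $y_i$. Let $c_i$ and $c_i^*$ be the coefficients of $T^{q^i}$ in
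$\Phi_V(T)$ and $\Phi_{V^*}(T)$. For $0\le k\le n$, set
\[
  W_k:=\langle x_1,\dots,x_k\rangle,\qquad
  F_k:=f_{k+1}\cdots f_n,\qquad F_k^*:=f_1^*\cdots f_k^*.
\]
Then $F_k$ has one linear factor from each line of $V$ outside $W_k$, and
$F_k^*$ has one from each line of $V^*$ outside $W_k^\perp$. Being quotients
of Moore determinants, they transform under the stabilizer of $W_k$ in
$\GL(V)$ by the characters $\det_{V/W_k}$ and $\det_{W_k}^{-1}$. Let $Q_k$ be
the stabilizer of $W_k$ in $\SL(V)$. For $1\le s\le q-2$, the sum
\[
  h_{k,s}:=\sum_{\sigma\in\SL(V)/Q_k}
  \sigma\cdot\bigl(F_k^{\,s}\,(F_k^*)^{q-1-s}\bigr)
\]
is therefore well defined, and it transforms under $\GL(V)$ by $\det^s$.

\begin{theorem}\label{sl}
  The ring $\FF_q[V\oplus V^*]^{\SL(V)}$ is generated by
  \[
    F_0,\ c_1,\dots,c_{n-1},\qquad F_n^*,\ c_1^*,\dots,c_{n-1}^*,\qquad
    u_{1-n},\dots,u_{n-1},
  \]
  and the $h_{k,s}$ with $1\le k\le n-1$ and $1\le s\le q-2$.
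\end{theorem}

For $n=2$ and $q=3$ there is one invariant $h_{1,1}$, of bidegree $(3,3)$. It
accounts for the extra generator observed in \cite{BK}.

\begin{proof}
  Write $R=S^{\SL(V)}$ and $\mathfrak u=\{u_{1-n},\dots,u_{n-1}\}$. For a
  subspace $W\subseteq V$, consider the quotient map
  \[
    \rho_W\colon S\to S/(W,W^\perp)=K[V/W]\otimes K[W^*],
  \]
  and put $\rho_k=\rho_{W_k}$. All these maps send the $u_j$ to zero.

  We first show that \emph{an element $r\in R$ with $\rho_k(r)=0$ for all $k$
  lies in $\mathfrak uR$.} We have
  \[
    f_if_i^*=\sum_{k=1}^n\Phi_{W_{i-1}}(x_k)\,\Phi_{W_i^\perp}(y_k)
    \in\mathfrak uS^{U_n}.
  \]
  So by \eqref{Un}, $r$ is congruent modulo $\mathfrak uS^{U_n}$ to a
  polynomial $r'$ in the $f_i$ and $f_i^*$ in which no monomial contains both
  $f_i$ and $f_i^*$. Since $\SL(V)$ is transitive on the subspaces of each
  dimension, $\rho_W(r')=\rho_W(r)=0$ for all $W$. Take
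  $W=\langle x_i\mid i\in I\rangle$. Then $\rho_W$ kills the $f_i$ with
  $i\in I$ and the $f_i^*$ with $i\notin I$. By triangularity, it sends the
  other $f_i$ and $f_i^*$ to algebraically independent elements. Every
  monomial of $r'$ survives for some $I$, so $r'=0$. Thus
  $r\in\mathfrak uS^{U_n}$, and applying $\Tr_{U_n}^{\SL(V)}$ gives
  $r\in\mathfrak uR$.

  Now decompose $R=\bigoplus_{s=0}^{q-2}R_s$, where $\GL(V)$ acts on $R_s$ by
  $\det^s$. Let $E=K[c_0,\dots,c_{n-1},c_0^*,\dots,c_{n-1}^*]$. By Chen and
  Wehlau~\cite{CW}, we have $R_0=E[\mathfrak u]$. So let $1\le s\le q-2$.

  The $\rho_k(f_i)$ are $q^k$-th powers, and the $\rho_k(f_i^*)$ are
  $q^{n-k}$-th powers. Hence \eqref{Un} gives
  \[
    \rho_k(R)\subseteq S_k:=
    K[x_{k+1}^{q^k},\dots,x_n^{q^k},\ y_1^{q^{n-k}},\dots,y_k^{q^{n-k}}].
  \]
  As an algebra with an action of $\GL(V/W_k)\times\GL(W_k)$, the ring $S_k$
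  is isomorphic to $K[V/W_k]\otimes K[W_k^*]$. The map $\rho_k$ sends
  $\Phi_V$ to $\Phi_{V/W_k}^{q^k}$ and $\Phi_{V^*}$ to
  $\Phi_{W_k^*}^{q^{n-k}}$. It sends $F_k$ and $F_k^*$ to the corresponding
  powers of the Moore determinants of $V/W_k$ and $W_k^*$. So by Dickson's
  theorems for $\GL$ and $\SL$, the invariants in $S_k$ form the ring
  $\rho_k(E)$, and the elements transforming by $\det^s$ are the
  $\rho_k(E)$-multiples of
  \[
    g_{k,s}:=\rho_k\bigl(F_k^{\,s}\,(F_k^*)^{q-1-s}\bigr).
  \]
  In particular, $\rho_k(R_s)\subseteq\rho_k(E)\,g_{k,s}$.

  From the linear factors we see that $\rho_l(\sigma\cdot F_k)\ne0$ only if
  $W_l\subseteq\sigma W_k$, and that $\rho_l(\sigma\cdot F_k^*)\ne0$ only if
  $\sigma W_k\subseteq W_l$. Therefore $\rho_k(h_{k,s})=g_{k,s}$, and
  $\rho_l(h_{k,s})=0$ for $l\ne k$. Together with the first step, this gives
  \[
    R_s\subseteq\sum_{k=0}^nE\,h_{k,s}+\mathfrak uR.
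  \]
  By induction on the degree, $R$ is generated by $E$, $\mathfrak u$ and the
  $h_{k,s}$. It remains to note that $c_0=\pm F_0^{q-1}$,
  $c_0^*=\pm(F_n^*)^{q-1}$, $h_{0,s}=F_0^s$ and $h_{n,s}=(F_n^*)^{q-1-s}$.
\end{proof}

\end{document}
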